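\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{quest}[subsubsection]{Question}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}\nc{\sssec}{\subsubsection}\nc{\on}{\operatorname}
\nc{\Bun}{\on{Bun}}\nc{\Dmod}{\on{D-mod}}\nc{\Eis}{\on{Eis}}\nc{\CT}{\on{CT}}
\nc{\Nilp}{\on{Nilp}}\nc{\Sing}{\on{SS}}\nc{\Hom}{\on{Hom}}\nc{\Mir}{\on{Mir}}
\nc{\Hk}{\on{Hk}}\nc{\Gr}{\on{Gr}}\nc{\Sph}{\on{Sph}}\nc{\Higgs}{\on{Higgs}}
\nc{\gr}{\on{gr}}\nc{\pr}{\on{pr}}\nc{\Id}{\on{Id}}\nc{\Ad}{\on{Ad}}\nc{\ad}{\on{ad}}
\nc{\Res}{\on{Res}}\nc{\Sym}{\on{Sym}}\nc{\dR}{\mathrm{dR}}
\nc{\sotimes}{\overset{!}\otimes}
\nc{\CB}{\mathcal B}\nc{\CC}{\mathcal C}\nc{\cD}{\mathcal D}\nc{\CE}{\mathcal E}
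\nc{\CF}{\mathcal F}\nc{\CG}{\mathcal G}\nc{\CK}{\mathcal K}\nc{\CL}{\mathcal L}
\nc{\CM}{\mathcal M}\nc{\CN}{\mathcal N}\nc{\CO}{\mathcal O}\nc{\CP}{\mathcal P}
\nc{\CQ}{\mathcal Q}\nc{\CR}{\mathcal R}\nc{\CS}{\mathcal S}\nc{\CV}{\mathcal V}
\nc{\CW}{\mathcal W}\nc{\CY}{\mathcal Y}\nc{\CZ}{\mathcal Z}
\nc{\BA}{\mathbb A}\nc{\BD}{\mathbb D}\nc{\BG}{\mathbb G}\nc{\BQ}{\mathbb Q}
\nc{\fg}{\mathfrak g}\nc{\fl}{\mathfrak l}\nc{\fm}{\mathfrak m}\nc{\fn}{\mathfrak n}
\nc{\fp}{\mathfrak p}\nc{\fq}{\mathfrak q}\nc{\ft}{\mathfrak t}
\nc{\sH}{\mathsf H}\nc{\sW}{\mathsf W}\nc{\sfp}{\mathsf p}\nc{\sfq}{\mathsf q}

\begin{document}

\title{Second adjointness and the global nilpotent cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drinfeld and Gaitsgory proved that the $*$-Eisenstein series functor has a left adjoint on the category of all D-modules on $\Bun_G$, and that this adjoint is itself of $*$-type. We find all kernels with this property. For any stack $\CZ$, the $*$-transform
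$$\Dmod(\CZ)\to\Dmod(\Bun_G)$$
with kernel $\CK$ has a left adjoint if and only if $\CK$ is coherent and its singular support relative to $\CZ$ lies in the global nilpotent cone. The condition holds for every coherent kernel on $\Bun_G\times\Bun_H$ that is compatible with the Hecke functors, in particular for the Eisenstein kernel.
\end{abstract}

\maketitle

\section*{Introduction}

\ssec{Conventions}
The ground field $k$ is algebraically closed of characteristic $0$. Stacks are algebraic, locally of finite type over $k$, and have affine diagonal. A \emph{chart} of a stack is a smooth morphism to it from an affine scheme. A complex of D-modules is \emph{coherent} if on every chart it is bounded with coherent cohomology. A full subcategory is \emph{thick} if it is closed under shifts, cones and direct summands.

Throughout, $X$ is a smooth projective connected curve of genus $g$, and $G$ is a connected reductive group with coweight lattice $\Lambda$. The cotangent stack $T^*\Bun_G$ classifies Higgs bundles. We write $\Nilp\subset T^*\Bun_G$ for the closed locus where the Higgs field is nilpotent.

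\ssec{Posing the problem}

\sssec{}
Let $P\subset G$ be a parabolic with Levi quotient $M$. For $\mu\in\pi_1(M)$ consider the maps
$$\Bun_G\overset{\sfp}\longleftarrow\Bun^\mu_P\overset{\sfq}\longrightarrow\Bun^\mu_M.$$
The main theorem of \cite{DG3}, known as geometric \emph{second adjointness}, makes two assertions. First, the functor $\Eis^\mu_*=\sfp_*\circ\sfq^!$ has a left adjoint $\CT^\mu_!$, defined on all D-modules, holonomic or not. Second, this adjoint is a functor of $*$-type, namely the constant term $\CT^{\mu,-}_*$ for the opposite parabolic.

\sssec{}
Now let $\CZ$ be any stack and let $\CK\in\Dmod(\Bun_G\times\CZ)$ be any object. Define
$$\Phi_\CK:\Dmod(\CZ)\to\Dmod(\Bun_G),\qquad \Phi_\CK(\CE):=(\pr_1)_*\big(\CK\sotimes\pr_2^!(\CE)\big).$$
Here $(\pr_1)_*$ is the ordinary direct image, right adjoint to $\CF\mapsto\CF\boxtimes k_\CZ$. The functor $\Eis^\mu_*$ is obtained by taking $\CZ=\Bun^\mu_M$ and restricting to it the \emph{Eisenstein kernel}
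$$\CK_P:=(\sfp\times\sfq)_*(\omega_{\Bun_P})\in\Dmod(\Bun_G\times\Bun_M).$$
If $\CZ$ is a quasi-compact scheme, then every continuous functor is of the form $\Phi_\CK$.

\begin{quest}\label{q:main}
For which $\CK$ does $\Phi_\CK$ have a left adjoint, and what is this adjoint?
\end{quest}

\begin{rem}
If $\Bun_G$ is replaced by a smooth projective variety $Y$, and $\CZ$ is a smooth variety, then the answer is that $\CK$ must be finite over $\CO_Y\boxtimes\cD_\CZ$, see \cite[Sect.~3]{Ga1}. Thus $\CK$ can have no singularities in the direction of $Y$. The Eisenstein kernel does have such singularities in general, so the answer for $\Bun_G$ must be different.
\end{rem}

\ssec{Statement of the results}

\sssec{}
Filter the differential operators on $\Bun_G\times\CZ$ by their order along $\Bun_G$ only. The characteristic variety for this filtration is the \emph{singular support relative to $\CZ$}. It lives in $T^*\Bun_G$; see Sects.~\ref{sss:SS} and \ref{sss:rel} for the definition. We write $\BD$ for Verdier duality and $\Mir$ for the miraculous duality, recalled in Sect.~\ref{sss:Mir}.

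The following theorem answers Question~\ref{q:main} with no hypothesis on $\CZ$ or $\CK$.

\begin{thm}\label{t:main}
The functor $\Phi_\CK$ has a left adjoint if and only if $\CK$ is coherent and its singular support relative to $\CZ$ is contained in $\Nilp$. In that case the left adjoint is the functor of $*$-type with kernel
$$\CK^-:=(\Mir^{-1}\otimes\Id)(\BD\CK)\in\Dmod(\Bun_G)_{\mathrm{co}}\otimes\Dmod(\CZ).$$
\end{thm}

\sssec{}\label{sss:compatible}
Let $H$ be another connected reductive group. Call $\CK\in\Dmod(\Bun_G\times\Bun_H)$ \emph{Hecke-compatible} if each of its Hecke translates along $\Bun_G$ lies in the thick subcategory of $\Dmod(\Bun_G\times X\times\Bun_H)$ generated by its Hecke translates along $\Bun_H$ (see Sect.~\ref{ss:Hecke}).

This holds whenever $\CK$ intertwines the two Hecke actions along a homomorphism $\check H\times SL_2\to\check G$. Such an identity is known for compactified Eisenstein series \cite{BG} and, in the $\ell$-adic setting, for theta kernels \cite{Ly}. The next theorem thus extends second adjointness from Levi subgroups to every Langlands transfer given by a coherent kernel.

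\begin{thm}\label{t:transfer}
{\em(i)} If $\CK\in\Dmod(\Bun_G\times\Bun_H)$ is coherent and Hecke-compatible, then it satisfies the condition of Theorem~\ref{t:main}.

\noindent{\em(ii)} The kernel $\CK_P$ is coherent and Hecke-compatible.
\end{thm}

\begin{cor}\label{c:subq}
If $\Phi_\CK$ has a left adjoint, then so does $\Phi_{\CK'}$, where $\CK'$ is either $\BD\CK$ or any subquotient of a cohomology module of $\CK$. In particular, this applies to every irreducible constituent of $\CK_P$.
\end{cor}

\begin{cor}\label{c:usual}
Let $\CZ$ be smooth and $\CK$ coherent. Assume that for every covector of the form $(\phi,0)$ in the usual singular support of $\CK$, the Higgs field $\phi$ is nilpotent. Then $\Phi_\CK$ has a left adjoint.
\end{cor}

\ssec{Relation to earlier work}

\sssec{}
Theorems~\ref{t:main} and \ref{t:transfer} give a proof of the existence of $\CT^\mu_!$ that uses neither the opposite parabolic nor Braden's theorem \cite{Br}. The second assertion of \cite{DG3} becomes the statement that $(\CK_P)^-$ is the kernel attached to $P^-$. This is an identity between holonomic D-modules (Remark~\ref{r:opposite}), and we do not reprove it. For general $\CK$ we describe $\CK^-$ only by the formula above.

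The theorem of \cite{DG3} has been extended to enhanced Eisenstein series \cite{Ch}, and it has an analog on the Fargues--Fontaine curve \cite{HHS}. Braden's theorem has been extended to stacks in \cite{KPS,De}. All these results concern functors attached to a parabolic or to an action of $\BG_m$.

\sssec{}
The closest earlier result is due to Arinkin, Gaitsgory, Kazhdan, Raskin, Rozenblyum and Varshavsky \cite[Sect.~4]{AGKRRV2}. In the de Rham setting it is the criterion of Theorem~\ref{t:main} for $\CZ=\on{pt}$ and holonomic $\CK$. That case does not reach $\Eis^\mu_*$, or even the identity functor, because their values need not have nilpotent singular support. This is why we need the relative notion.

Once the adjoint is known to exist, the formula for $\CK^-$ is an instance of Gaitsgory's formula \cite{Ga1}. For quasi-projective varieties, an analog of the assertion about subquotients in Corollary~\ref{c:subq} is proved in \cite[Sect.~4]{Ga1}.

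\ssec{Method of proof}

\sssec{}
The left adjoint exists exactly when $\Hom(\CF,\CK)$ is finite along $\CZ$ for every compact $\CF$. Passing to an associated graded module reduces this to the finiteness of coherent cohomology on certain open parts of $\Nilp$. We deduce the latter from the properness of the Hitchin map. The unstable strata are handled by the weight argument for local cohomology of Teleman \cite{Te} and Halpern-Leistner \cite{HL}.

\sssec{}
For the converse, we show that finiteness prevents Hecke translates of $\CK$ from having singularities along $X$. On the other hand, a suitable Hecke functor turns a non-nilpotent Higgs field into a non-zero covector on $X$. This idea, with a modification that is central in a Levi subgroup, comes from the proof of \cite[Theorem~14.4.3]{AGKRRV1}; the underlying conormal computation is due to Nadler and Yun \cite{NY}. In the relative setting we must rule out cancellation in a direct image without holonomicity. We do so by choosing the coweight so that exactly one point contributes, and does so transversally.

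\ssec{Recollections on D-modules on stacks}

\sssec{}\label{sss:QCA}
We use the following facts from \cite{DG1}. Let $\CY$ be a quasi-compact stack. Quasi-coherent cohomology on $\CY$ has finite cohomological dimension and commutes with colimits (Theorem~1.4.2). The category $\Dmod(\CY)$ is compactly generated by the objects $\on{ind}(\CG)$ induced from coherent sheaves (Theorem~8.1.1). Verdier duality preserves compact objects and identifies $\Dmod(\CY)$ with its dual (Corollary~8.4.2). Finally, on any stack $\CZ$ and for coherent $\CN$, one has (Sect.~7.3)
\begin{equation}\label{e:Verdier}
\Gamma_\dR(\CZ,\CN\sotimes\CE)\simeq\Hom(\BD\CN,\CE).
\end{equation}
Here and below, $\Hom$, $\Gamma$ and direct images are derived.

\sssec{}\label{sss:deep}
Put $c:=\max(2g-2,0)$. Call $\theta\in\Lambda_\BQ$ \emph{deep} if $\langle\check\alpha_i,\theta\rangle\ge c$ for all simple roots $\check\alpha_i$. Let $j:U_\theta\hookrightarrow\Bun_G$ be the quasi-compact open substack of bundles with Harder--Narasimhan coweight $\le\theta$. Every connected chart of $\Bun_G$ factors through some $U_\theta$ with $\theta$ deep.

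For deep $\theta$, the functor $j_!$ is defined on all of $\Dmod(U_\theta)$, by \cite[Theorem~9.1.2]{DG2}. Hence $\Dmod(\Bun_G)$ is compactly generated by the objects $j_!\on{ind}(\CG)$, and $\Dmod(\Bun_G\times\CZ)\simeq\Dmod(\Bun_G)\otimes\Dmod(\CZ)$.

\sssec{}\label{sss:Mir}
The dual category of $\Dmod(\Bun_G)$ is denoted $\Dmod(\Bun_G)_{\mathrm{co}}$. The pairing between them is the $!$-tensor product followed by renormalized de Rham cohomology. Through it, an object of $\Dmod(\Bun_G)_{\mathrm{co}}\otimes\Dmod(\CZ)$ defines a functor $\Dmod(\Bun_G)\to\Dmod(\CZ)$, which we call the functor of $*$-type with that kernel.

The symmetric kernel $\Delta_!(k_{\Bun_G})$ defines a functor $\Mir:\Dmod(\Bun_G)_{\mathrm{co}}\to\Dmod(\Bun_G)$, which is an equivalence by \cite{Ga2}. The proof of this fact relies on \cite{DG3}. We use it only in the formula for $\CK^-$.

\ssec{Organization of the article}
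Section~\ref{s:statement} formulates a version of Theorem~\ref{t:main} with coefficients in an algebra, and deduces Theorem~\ref{t:main} and the corollaries from it. That version is proved in Sections~\ref{s:suff} and \ref{s:nec}. Section~\ref{s:transfer} proves Theorem~\ref{t:transfer}. Appendix~\ref{s:app} contains the finiteness theorem for the nilpotent cone.

\section{The statement}\label{s:statement}

\ssec{Singular support with coefficients}

\sssec{}
Let $A$ be an associative $k$-algebra of finite global dimension, such that $R\otimes A$ is left and right Noetherian for every finitely generated commutative $k$-algebra $R$. For example, $A$ can be the algebra of functions, or of differential operators, on a smooth affine variety.

For a smooth stack $\CY$ put $\Dmod(\CY,A):=\Dmod(\CY)\otimes A\text{-mod}$. An object is \emph{coherent} if on each chart $S$ it is bounded, with cohomology finitely generated over $\cD_S\otimes A$.

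\sssec{}\label{sss:SS}
Filter $\cD_S\otimes A$ by the order in $\cD_S$. The associated graded algebra $\CO_{T^*S}\otimes A$ is Noetherian, and $\CO_{T^*S}$ is central in it. For a finitely generated module $\CM$ with a good filtration, define
$$\Sing_A(\CM)\subset T^*S$$
as the set of points at which the stalk of the $\CO_{T^*S}$-module $\gr\CM$ is non-zero. It is the zero set of the annihilator of $\gr\CM$ in $\CO_{T^*S}$, hence closed. The usual arguments show that it does not depend on the filtration, and that the singular support of an extension is the union of those of its two terms.

If $S'\to S$ is smooth, the pullback of a good filtration is good. Its associated graded is the pullback of $\gr\CM$ to $S'\times_ST^*S\subset T^*S'$. So for a coherent $\CK\in\Dmod(\CY,A)$ we obtain a closed subset $\Sing_A(\CK)\subset T^*\CY$, by taking the union over the cohomology modules.

If $\CY$ is quasi-compact, a coherent module $\CM$ on $\CY$ is generated by a coherent $\CO_\CY$-submodule. This gives a global good filtration, and $\gr\CM$ is a coherent $\CO_{T^*\CY}\otimes A$-module.

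\begin{rem}
The set $\Sing_A(\CK)$ can be much smaller than the singular support of the underlying D-module. Let $G$ be semisimple and simply connected, and let $g\ge2$. Take $\CK=\cD_{\Bun_G}\otimes\omega^{-1/2}$, and let $A$ be the algebra of functions on opers, acting by the quantized Hitchin Hamiltonians \cite{BD}. Then $\Sing_A(\CK)\subset\Nilp$, while the usual singular support is all of $T^*\Bun_G$.
\end{rem}

\begin{lem}\label{l:coeff}
Let $\CV$ be a quasi-compact stack over $\on{Spec}R$, with $R$ finitely generated, and let $\CN\subset\CV$ be closed. Assume that every coherent sheaf set-theoretically supported on $\CN$ has finitely generated cohomology over $R$. Then every coherent $\CO_\CV\otimes A$-module $\CM$ supported on $\CN$ has finitely generated cohomology over $R\otimes A$.
\end{lem}

\begin{proof}
There is a surjection $\CG\otimes A\to\CM$, where $\CG\subset\CM$ is a coherent subsheaf. Its kernel $\CM'$ satisfies the same assumptions as $\CM$. Now use the exact sequence $H^i(\CG)\otimes A\to H^i(\CM)\to H^{i+1}(\CM')$ and descending induction on $i$, which can start by Sect.~\ref{sss:QCA}.
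\end{proof}

In particular, the finiteness theorem for proper maps holds for $\CO\otimes A$-modules. By the usual proof, proper direct images therefore preserve coherence in $\Dmod(-,A)$.

\ssec{Hecke functors}\label{ss:Hecke}

\sssec{}
Let $\Hk_G$ classify the data of two $G$-bundles $E,E'$, a point $x\in X$, and an isomorphism $E\simeq E'$ away from $x$. Let
$$\Bun_G\overset{a}\longleftarrow\Hk_G\overset{b}\longrightarrow\Bun_G\times X$$
be the maps that remember $E$ and $(E',x)$, respectively. The fibers of $b$ are twisted forms of the affine Grassmannian $\Gr_G$. For $\lambda\in\Lambda$, the orbit $\Gr^\lambda=G[[t]]\cdot t^\lambda$ defines a stratum $\Hk^\lambda_G$.

Let $\Sph_G$ be the thick subcategory of $\Dmod(\Hk_G)$ generated by the $*$-extensions of the dualizing complexes of the strata. For $\CS\in\Sph_G$ define the Hecke functor
$$\sH_\CS:\Dmod(\Bun_G)\to\Dmod(\Bun_G\times X),\qquad\CF\mapsto b_*(\CS\sotimes a^!\CF).$$
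We use the same notation in the presence of coefficients or of an additional factor.

\sssec{}
Let $\CW^\lambda$ be the functorial resolution of singularities of the closure of $\Hk^\lambda_G$. By functoriality, it is a twisted form of an equivariant resolution of the closure of $\Gr^\lambda$, and it is an isomorphism over $\Hk^\lambda_G$. For the same reason, both $(E,x)$ and $(E',x)$ define smooth projective maps $\CW^\lambda\to\Bun_G\times X$. We keep the letters $a,b$ for the maps from $\CW^\lambda$, and denote by $\sH_\lambda$ the resulting functor $b_*\circ a^!$.

The stabilizers of points of $\Gr_G$ are connected. Induction on the support therefore shows that $\Sph_G$ is also generated by the direct images of the objects $\omega_{\CW^\lambda}$, and also by the IC sheaves of the strata. So the functors $\sH_\CS$ lie in the thick subcategory generated by the $\sH_\lambda$.

\ssec{The theorem with coefficients}

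\sssec{}
Let $\mathbf C$ be a cocomplete DG category and $\CK\in\Dmod(\Bun_G)\otimes\mathbf C$. For a compact $\CF\in\Dmod(\Bun_G)$ put
$$\langle\CF,\CK\rangle:=(\Hom(\CF,-)\otimes\Id)(\CK)\in\mathbf C.$$

\begin{thm}\label{t:A}
For $\CK\in\Dmod(\Bun_G,A)$ the following conditions are equivalent:

\noindent{\em(a)} the $A$-module $\langle\CF,\CK\rangle$ is perfect for every compact $\CF$;

\noindent{\em(b)} $\CK$ is coherent and $\Sing_A(\CK)\subset\Nilp$;

\noindent{\em(c)} $\CK$ is coherent and $\Sing_A(\sH_\lambda(\CK))\subset T^*\Bun_G\times0_X$ for all $\lambda$, where $0_X\subset T^*X$ is the zero section.
\end{thm}

\ssec{Deduction of Theorem~\ref{t:main} and of the corollaries}

\sssec{}\label{sss:rel}
Let $\CK\in\Dmod(\Bun_G\times\CZ)$. For a chart $\tau:T\to\CZ$ put $\CK_T:=(\on{id}\times\tau)^!\CK$. Embed $T$ as a closed subscheme of a smooth affine variety, taking $T$ itself if it is smooth. Let $A$ be the algebra of differential operators on that variety, and regard $\CK_T$ as an object of $\Dmod(\Bun_G,A)$. For coherent $\CK$, we say that \emph{the singular support relative to $\CZ$ is contained in $\Nilp$} if $\Sing_A(\CK_T)\subset\Nilp$ for all $T$.

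By Theorem~\ref{t:A} and Kashiwara's lemma, the condition of Theorem~\ref{t:main} is equivalent to the following one:
\begin{equation}\label{e:adm}
\langle\CF,\CK\rangle\in\Dmod(\CZ)\text{ is coherent for every compact }\CF.
\end{equation}
In particular, it does not depend on the embeddings, and it can be checked on any covering family of charts.

\sssec{}
Let $\CF$ be compact. Smooth descent along $\CZ$ gives
$$\Hom(\CF,\Phi_\CK(\CE))\simeq\lim_T\Hom(\CF,\Phi_{\CK_T}(\tau^*\CE))\simeq\Gamma_\dR\big(\CZ,\langle\CF,\CK\rangle\sotimes\CE\big).$$
If \eqref{e:adm} holds, then by \eqref{e:Verdier} this functor of $\CE$ is corepresented by $\BD\langle\CF,\CK\rangle$. So the left adjoint $\Phi^L_\CK$ is defined on compact objects, and hence everywhere.

Conversely, assume that $\Phi_\CK^L$ exists. The projection formula gives $\Phi_{\CK_T}\simeq\Phi_\CK\circ\tau_*$, so $\Phi_{\CK_T}$ has the left adjoint $\tau^*\circ\Phi^L_\CK$. Hence the continuous functor $\Gamma_\dR(T,\langle\CF,\CK_T\rangle\sotimes-)$ is corepresented by an object $\CN$, which must be compact. The self-duality of $\Dmod(T)$ gives $\langle\CF,\CK_T\rangle\simeq\BD\CN$. This proves \eqref{e:adm}.

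\sssec{}
It remains to compute $\Phi^L_\CK$. Let $S\to\Bun_G$ be a chart, with graph $\delta:S\to S\times\Bun_G$. Let $\CK_{S\times T}$ be the $!$-pullback of $\CK$. For $\CN\in\Dmod(S\times T)$ we have
\begin{multline*}
\Hom\big((\Id\otimes\Phi^L_{\CK_T})(\delta_!k_S),\CN\big)\simeq\Gamma_\dR\big(S,\delta^!(\Id\otimes\Phi_{\CK_T})(\CN)\big)\simeq\\
\simeq\Gamma_\dR(S\times T,\CK_{S\times T}\sotimes\CN)\simeq\Hom(\BD\CK_{S\times T},\CN).
\end{multline*}
These isomorphisms are functorial in the charts, and $\delta_!k_S$ is the $*$-pullback of $\Delta_!k_{\Bun_G}$. Hence
\begin{equation}\label{e:kernel}
(\Id\otimes\Phi^L_\CK)(\Delta_!k_{\Bun_G})\simeq\BD\CK.
\end{equation}
The left-hand side is the image under $\Mir\otimes\Id$ of the kernel of the continuous functor $\Phi^L_\CK$. This completes the proof of Theorem~\ref{t:main}. \qed

\sssec{Proof of Corollary~\ref{c:subq}}
Singular support can only decrease under passage to subquotients. For the dual, let $\CM$ be a finitely generated $\cD_S\otimes A$-module. A filtered free resolution shows that $\on{Ext}^i(\CM,\cD_S\otimes A)$ has a good filtration whose associated graded is a subquotient of $\on{Ext}^i(\gr\CM,\CO_{T^*S}\otimes A)$. The latter is killed by every function on $T^*S$ that kills $\gr\CM$. \qed

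\sssec{Proof of Corollary~\ref{c:usual}}
Work on a chart $S\times T$, and let $m$ be a section of a cohomology module of $\CK$. Let $f$ be a homogeneous function on $T^*S$ that vanishes on $S\times_{\Bun_G}\Nilp$. By the Nullstellensatz, for some $n$ there is an operator of total order $\le n\deg f$ that kills $m$, and whose symbol in that degree restricts to $f^n$ on $T^*S\times 0_T$. Its symbol for the filtration of Sect.~\ref{sss:SS} is exactly $f^n$. So $f$ vanishes on $\Sing_A$ of the submodule generated by $m$. \qed

\section{Proof of Theorem~\ref{t:A}: nilpotence implies finiteness}\label{s:suff}

\ssec{Coherent sheaves on the nilpotent cone}
The geometric input is the following statement, proved in Appendix~\ref{s:app}.

\begin{prop}\label{p:finite}
Let $\theta$ be deep. Every coherent sheaf on $T^*U_\theta$ that is set-theoretically supported on $\Nilp$ has finite-dimensional total cohomology.
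\end{prop}

\ssec{The implication (b)$\Rightarrow$(a)}
By Sect.~\ref{sss:deep}, we may take $\CF=j_!\on{ind}(\CG)$, where $\CG$ is a coherent sheaf on $U=U_\theta$ and $\theta$ is deep. As $U$ is smooth,
$$\langle\CF,\CK\rangle\simeq\Gamma(U,\CP\otimes_{\CO_U}\CK)$$
for a perfect complex $\CP$, a twist of the dual of $\CG$. Since $A$ has finite global dimension, it suffices to show that the total cohomology is finitely generated over $A$. The complex $\CK|_U$ is bounded, so we may replace it by one of its cohomology modules $\CM$.

Choose a good filtration $F_\bullet\CM$. On $T^*U$, the complex $\CP\otimes\gr\CM$ is bounded, and its cohomologies are coherent $\CO\otimes A$-modules supported on $\Nilp$. The map $T^*U\to U$ is affine. So Proposition~\ref{p:finite} and Lemma~\ref{l:coeff} show that
$$\bigoplus_nH^\bullet(U,\CP\otimes\gr_n\CM)$$
is a finitely generated $A$-module. Hence each summand is finitely generated, and almost all of them vanish. It follows that $H^\bullet(U,\CP\otimes F_n\CM)$ is finitely generated for every $n$, and is independent of $n$ for $n\gg0$. Its colimit is $H^\bullet(U,\CP\otimes\CM)$. \qed

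\section{Proof of Theorem~\ref{t:A}: finiteness implies nilpotence}\label{s:nec}

\ssec{The implication (a)$\Rightarrow$(c)}

\begin{lem}\label{l:chart}
Let $f:S\to\Bun_G$ be a connected chart. In the category of continuous functors $\Dmod(\Bun_G)\to\Dmod(S)$, the functor $f^!$ lies in the thick subcategory generated by the functors $\Hom(\CF,-)\otimes\cD_S$ with $\CF$ compact.
\end{lem}

\begin{proof}
Factor $f$ through $U=U_\theta$ with $\theta$ deep, and let $\delta:S\to S\times U$ be the graph. The pullback $\Dmod(U)\to\Dmod(S)$ has kernel $\delta_*\omega_S$. This object is compact, because its Verdier dual $\delta_!k_S$ corepresents the continuous functor $\Gamma_\dR(S,\delta^!(-))$. So it lies in the thick subcategory generated by the objects $\cD_S\boxtimes\CF'$ with $\CF'\in\Dmod(U)$ compact. The functor with kernel $\cD_S\boxtimes\CF'$, precomposed with restriction to $U$, is $\Hom(j_!\BD\CF',-)\otimes\cD_S$.
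\end{proof}

\sssec{}
Assume (a). By the lemma, $f^!\CK$ lies in the thick subcategory generated by the objects $\cD_S\otimes\langle\CF,\CK\rangle$. Hence $\CK$ is coherent.

Fix $\lambda$. For compact $\CF$ put
$$\CL_\CF:=\langle\CF,\sH_\lambda(\CK)\rangle\in\Dmod(X,A).$$
On $\CW^\lambda$ the map $a$ is proper and $b$ is smooth, so $\sH_\lambda$ has a left adjoint $\sH^L_\lambda$. This adjoint preserves compactness, since $\sH_\lambda$ is continuous. So for every vector bundle $\CG$ on $X$, the $A$-module
$$\Hom(\on{ind}(\CG),\CL_\CF)\simeq\big\langle\sH^L_\lambda(\CF\boxtimes\on{ind}(\CG)),\CK\big\rangle$$
is perfect. Equivalently, $\Gamma(X,\CG\otimes_{\CO_X}\CL_\CF)$ is perfect for every $\CG$.

The structure sheaf of the diagonal in $X\times X$ lies in the thick subcategory generated by external products $\CG'\boxtimes\CG$ of vector bundles. So, as an $\CO_X\otimes A$-module, $\CL_\CF$ lies in the thick subcategory generated by the objects $\CG'\otimes\Gamma(X,\CG\otimes\CL_\CF)$. Thus $\CL_\CF$ is coherent over $\CO_X\otimes A$, and
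$$\Sing_A(\cD_S\boxtimes\CL_\CF)\subset T^*S\times0_X.$$
By Lemma~\ref{l:chart} again, the pullback of $\sH_\lambda(\CK)$ to $S\times X$ lies in the thick subcategory generated by the objects $\cD_S\boxtimes\CL_\CF$. This proves (c). \qed

\ssec{Digression: a lower bound for singular support}

\sssec{}
Consider maps $\CY\overset{a}\leftarrow W\overset{b}\to B$, where $\CY$ is a smooth stack and $W,B$ are smooth varieties. Assume that $a$ is smooth, and that $b$ is smooth and proper of relative dimension $d$.

Restricting covectors to the fibers of $b$ defines a section $\sigma$ of a rank $d$ vector bundle on $T^*W$. Its zero scheme is $W\times_BT^*B$. Put
$$C:=W\times_\CY T^*\CY\subset T^*W,\qquad C_0:=C\cap\{\sigma=0\}.$$
We have maps $\pi_1:C_0\to T^*\CY$ and $\pi_2:C_0\to T^*B$, and $\pi_2$ is proper.

\begin{lem}\label{l:lower}
Let $z\in C_0(k)$, $\phi=\pi_1(z)$ and $\xi=\pi_2(z)$. Assume that:

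\noindent{\em(i)} $z$ is the only point of $\pi_2^{-1}(\xi)$;

\noindent{\em(ii)} the restriction of $\sigma$ to the fiber of $C\to T^*\CY$ over $\phi$ has surjective differential at $z$.

\noindent Then for a coherent $\CK\in\Dmod(\CY,A)$ we have $\xi\in\Sing_A(b_*a^!\CK)$ if and only if $\phi\in\Sing_A(\CK)$.
\end{lem}

\begin{proof}
We may assume that $\CY$ is quasi-compact. First let $\CK$ be a single module, with a good filtration. Let $\CM$ be its pullback to $W$, placed in degree $0$.

Let $\CR$ be the direct image under $b$ of the Rees module of $\CM$, and let $\hbar$ be the Rees parameter. Setting $\hbar=1$ in $\CR$ gives $b_*\CM$. The cone $\CQ$ of $\hbar$ on $\CR$ is the direct image to $T^*B$ of the Koszul complex of $\sigma$ on $\gr\CM$, twisted by a line bundle (see \cite{La}; the algebra $A$ acts by functoriality). In particular $\CQ$ has coherent cohomology, and by the graded Nakayama lemma so does $\CR$.

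Trivialize the vector bundle near $z$. By (ii), the map $C\to T^*\CY\times\BA^d$ with second component $\sigma$ is smooth at $z$. Recall that $\gr\CM$ is the pullback of $\gr\CK$ to $C$. So near $z$ the Koszul complex is a resolution of $\pi_1^*(\gr\CK)$, and $\pi_1$ is flat. By (i), the map $\pi_2$ is finite over a neighborhood of $\xi$. Hence the stalk $H^i(\CQ)_\xi$ vanishes for $i\ne0$, and $H^0(\CQ)_\xi\ne0$ if and only if $\phi\in\Sing_A(\CK)$.

Let $\CN^i\subset H^i(\CR)$ be the $\hbar$-torsion; it is killed by a power of $\hbar$. The quotient $H^i(\CR)/\CN^i$ is the Rees module of a good filtration on $H^i(b_*\CM)$. The long exact sequence gives a filtration on $H^i(\CQ)$ with subquotients
$$\on{coker}(\hbar|_{\CN^i}),\qquad\gr H^i(b_*\CM),\qquad\ker(\hbar|_{\CN^{i+1}}).$$
The kernel and cokernel of a nilpotent endomorphism have finite filtrations with the same subquotients. So $\ker(\hbar|_{\CN^i})$ and $\on{coker}(\hbar|_{\CN^i})$ have the same support. It is contained in the supports of both $H^{i-1}(\CQ)$ and $H^i(\CQ)$, and therefore misses $\xi$. We conclude that
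$$\big(\gr H^i(b_*\CM)\big)_\xi\simeq H^i(\CQ)_\xi.$$

This proves the lemma for a single module. It also shows that a fixed shift of $b_*\circ a^!$ is t-exact modulo the Serre subcategory of modules whose singular support misses $\xi$. The case of a bounded complex follows.
\end{proof}

\ssec{The implication (c)$\Rightarrow$(b)}

\sssec{}
Identify $\fg$ with $\fg^*$ by the trace form $(\ ,\ )$ of a faithful representation. This form is rational and positive definite on $\Lambda_\BQ$. The tangent vector to $\Bun_G$ obtained by regluing a bundle at a point $y$ by $1+\epsilon u$ pairs with a Higgs field $\phi$ to give $\Res_y(\phi,u)$.

Let $(E,\phi)$ be a Higgs bundle outside $\Nilp$. We must show that it does not lie in $\Sing_A(\CK)$. Choose $x\in X$ at which $\phi$ is not nilpotent, and a coordinate $t$ at $x$. Trivialize $E$ on the formal disc so that $\phi=\psi\,dt$, where the semisimple part $s\ne0$ of $\psi(0)$ lies in the Cartan subalgebra $\ft=\Lambda\otimes k$.

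Let $M$ be the centralizer of $s$. It is a connected Levi subgroup, being the centralizer of the smallest torus whose Lie algebra contains $s$. The operator $\ad\psi(0)$ is invertible on $\fg/\fm$. So, by successive approximation, we can change the trivialization to achieve $\psi\in\fm[[t]]$.

\sssec{The choice of the coweight}
Choose a $\BQ$-linear map $\ell:k\to\BQ$ such that $\lambda:=(\on{id}\otimes\ell)(s)$ is a non-zero element of $\Lambda$, and such that $\ell(\check\alpha(s))\ne0$ for every root with $\check\alpha(s)\ne0$. A suitable multiple of a generic $\ell$ will do. Then $M$ is also the centralizer of $\lambda$, and
\begin{equation}\label{e:ell}
\ell\big((s,\nu)\big)=(\lambda,\nu)\quad\text{for all }\nu\in\Lambda.
\end{equation}
In particular, $(s,\lambda)\ne0$.

Modify $E$ at $x$ by $t^{-\lambda}$. This gives a bundle $E'$, trivialized on the disc, relative to which $E$ is the point $t^\lambda\in\Gr_G$. Let $w\in\CW^\lambda$ be the resulting point. Since $t^\lambda$ centralizes $\fm$, we still have $\phi=\psi\,dt$ in the trivialization of $E'$.

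Put $\fl':=\fg[[t]]$ and $\fl:=\Ad(t^\lambda)\fl'$. The tangent space at $w$ to the fiber of $b$ is $\fl'/(\fl\cap\fl')$. The covector $a^*\phi$ restricts to it as $v\mapsto\Res(\psi,v)dt=0$. Hence $a^*\phi=b^*\xi$ at $w$, for a covector $\xi$ on $\Bun_G\times X$ at $(E',x)$.

\begin{lem}\label{l:conormal}
Suppose that $a^*\phi_1=b^*(\phi',\kappa\,dt)$ at a point $w_1\in\CW^\lambda$ lying over $(E',x)$. Choose any trivialization of $E'$ on the disc in which $a(w_1)$ is a point $t^\nu\in\Gr_G$, and write $\phi'=\psi'dt$ in it. Then $\phi_1=\phi'$ away from $x$, and $\kappa=\pm(\psi'(0),\nu)$, with a sign that depends only on conventions.
\end{lem}

\begin{proof}
Consider a first order deformation of $(E',x)$ together with the coordinate and the trivialization. It lifts to $\CW^\lambda$ if we keep fixed the point of the resolved Schubert variety. We evaluate the given identity on two such lifts.

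First reglue $E'$ at a point $y\ne x$ by $1+\epsilon u$. The other bundle is reglued in the same way, so $\Res_y(\phi_1-\phi',u)=0$ for all $u$. This gives the first assertion.

Next keep $E'$ and its trivialization, move $x$ to $t=\epsilon$, and use the coordinate $t-\epsilon$. The other bundle is reglued at $x$ by $t^{-\nu}(t-\epsilon)^\nu=1-\epsilon\nu/t$. Hence $\kappa=\pm\Res(\psi',\nu)dt/t$.
\end{proof}

Applying the lemma to $w$, we find that $\xi=(\phi,\pm(s,\lambda)dt)$. Its component along $X$ is non-zero. By (c), it follows that $\xi\notin\Sing_A(\sH_\lambda(\CK))$.

Pull back $b:\CW^\lambda\to\Bun_G\times X$ to a chart through $(E',x)$. It remains to verify the two assumptions of Lemma~\ref{l:lower} for $z=(w,\phi)$.

\sssec{Verification of (i)}
Let $(w_1,\phi_1)$ be a point over $\xi$. Write the image of $w_1$ in $\Gr_G$ as $h\cdot t^\nu$, with $h\in G[[t]]$. It lies in the closure of $\Gr^\lambda$, so $(\nu,\nu)\le(\lambda,\lambda)$. By Lemma~\ref{l:conormal}, we have $\phi_1=\phi$ away from $x$. Since $\phi_1$ is regular at $x$,
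\begin{equation}\label{e:regular}
\Ad(h^{-1})\psi\in\fg[[t]]\cap\Ad(t^\nu)\fg[[t]].
\end{equation}

Let $Q_\nu$ be the parabolic whose Lie algebra is the sum of the non-positive weight spaces of $\nu$. The group $Q_\nu[[t]]$ fixes $t^\nu$. By \eqref{e:regular}, the element $\Ad(h(0)^{-1})\psi(0)$ lies in $\on{Lie}(Q_\nu)$. So its semisimple part is $Q_\nu$-conjugate to an element of $\ft$, which is a Weyl conjugate of $s$. Multiply $h$ on the right by an element of $Q_\nu$ and then by a representative of a Weyl group element, conjugating $\nu$ accordingly. In this way we may assume that $h(0)$ fixes $s$, i.e., that $h(0)\in M$.

The functional $(-,\nu)$ vanishes on the nilpotent elements of $\on{Lie}(Q_\nu)$. So Lemma~\ref{l:conormal} gives $(s,\nu)=(s,\lambda)$. By \eqref{e:ell} we get $(\lambda,\nu)=(\lambda,\lambda)$. Together with $(\nu,\nu)\le(\lambda,\lambda)$, this forces $\nu=\lambda$.

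Let $\fg_i$ be the weight spaces of $\lambda$. Since $h(0)\in M$, after right multiplication by an element of $Q_\lambda[[t]]$ we may assume that
$$h=\exp(u_i+u_{i+1}+\cdots),\qquad u_n\in\fg_n[[t]],\quad i\ge1.$$
The weight $i$ component of $\Ad(h^{-1})\psi$ is $[\psi,u_i]$, and by \eqref{e:regular} it is divisible by $t^i$. As $\ad\psi$ is invertible on $\fg_i[[t]]$, the element $u_i$ is divisible by $t^i$ too. So $\exp(u_i)$ fixes $t^\lambda$, and replacing $h$ by $h\exp(-u_i)$ increases $i$. After finitely many steps we reach $h=1$. The resolution is an isomorphism over $\Gr^\lambda$, so $w_1=w$ and $\phi_1=\phi$.

\sssec{Verification of (ii)}
Keep $(E,\phi)$ and $x$ fixed, and move $E'$ by $1+\epsilon u$ with $u\in\fl$. A vector $v\in\fl'$ tangent to the fiber of $b$ is carried to $v+\epsilon[u,v]$. So the differential of $\sigma$ in these directions is the pairing
$$\fl/(\fl\cap\fl')\times\fl'/(\fl\cap\fl')\to k,\qquad(u,v)\mapsto\Res([\psi,u],v)dt.$$
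The residue pairing between these two spaces is perfect, because both lattices are self-dual. The operator $\ad\psi$ is invertible on $\fl/(\fl\cap\fl')$, because this space is a finite-dimensional quotient of $\fl/\fm[[t]]$. Hence the differential is surjective. This completes the proof of Theorem~\ref{t:A}. \qed

\section{Hecke-compatible kernels}\label{s:transfer}

Superscripts will indicate the group along which a Hecke functor acts.

\ssec{Proof of Theorem~\ref{t:transfer}(i)}

\sssec{}
Fix charts $S\to\Bun_G$ and $T\to\Bun_H$, and put $A=\Gamma(T,\cD_T)$. We check condition (c) of Theorem~\ref{t:A} for $\CK_T$. By Hecke-compatibility, it suffices to show that for every coweight $\lambda$ of $H$,
\begin{equation}\label{e:H side}
\Sing_A\big(\sH^H_\lambda(\CK)|_{S\times X\times T}\big)\subset T^*S\times0_X.
\end{equation}
We will see that this holds for every coherent $\CK$.

\sssec{}
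Let $W$ be the base change to $T\times X$ of the map $b:\CW^\lambda\to\Bun_H\times X$, and let $\CE\in\Dmod(\Bun_H)$ be coherent. The map $(a,x):W\to\Bun_H\times X$ is smooth. So $a^!\CE$ is coherent over the algebra $\cD_{W/X}$ of relative differential operators. The map $b:W\to T\times X$ is a smooth proper morphism over $X$, and the direct image along it preserves coherence over relative differential operators. Hence $b_*a^!\CE$ is coherent over $\CO_X\otimes A$.

An arbitrary $\CE$ is a filtered colimit of compact, hence coherent, objects. So every cohomology module of $b_*a^!\CE$ is a filtered union of $\cD_X\otimes A$-submodules that are coherent over $\CO_X\otimes A$.

Apply this to the object $\CE$ obtained from $\CK|_{S\times\Bun_H}$ by taking $\CO$-module sections along the affine scheme $S$. Let $\CM$ be a cohomology module of $\sH^H_\lambda(\CK)|_{S\times X\times T}$. Then $\Gamma(S,\CM)$ is a union as above. Since $\CM$ is coherent, it is a quotient of $\cD_S\boxtimes\CL$ for one $\CO_X\otimes A$-coherent submodule $\CL\subset\Gamma(S,\CM)$. This gives \eqref{e:H side}. \qed

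\ssec{Proof of Theorem~\ref{t:transfer}(ii)}

\sssec{}
The map $\sfp\times\sfq$ is quasi-compact and representable, so $\CK_P$ is holonomic and in particular coherent. Hecke-compatibility follows from a standard computation with semi-infinite orbits (cf.~\cite{BG}), which we now give.

Let $\CS\in\Sph_G$ be the $*$-extension of the dualizing complex of a stratum. By base change, $\sH^G_\CS(\CK_P)$ is the direct image of the $!$-pullback of $\CS$ under
$$\Bun_P\underset{\Bun_G}\times\Hk_G\to\Bun_G\times X\times\Bun_M,\qquad(E_P,E',x)\mapsto(E',x,E_M).$$
By the Iwasawa decomposition, the source is stratified by the pieces of $\Hk_P$ indexed by the degree of the modification, an element of $\pi_1(M)$. Only finitely many of these meet the support of $\CS$. So $\sH^G_\CS(\CK_P)$ has a finite filtration whose associated graded is the direct image of the $!$-pullback $\CS_P$ of $\CS$ to $\Hk_P$.

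\sssec{}
The map from $\Hk_P$ factors as
$$\Hk_P\overset{r}\longrightarrow\Hk_M\underset{\Bun_M}\times\Bun_P\overset{r'}\longrightarrow\Bun_G\times X\times\Bun_M,$$
where $r$ remembers $E'_P$ and the induced modification of $M$-bundles. Over the stack $\Bun_P\times X$ of pairs $(E'_P,x)$, the map $r$ is a twisted form of $\Gr_P\to\Gr_M$. Hence $r_*\CS_P$ is the twist of a holonomic complex on $\Gr_M$ with bounded support, equivariant under $P[[t]]$ and under changes of coordinate.

The orbits of $P[[t]]$ on $\Gr_M$ are the orbits of $M[[t]]$, and the stabilizers are connected. So $r_*\CS_P$ is obtained by finitely many shifts and cones from $!$-pullbacks of objects $\CS'\in\Sph_M$. By base change, the direct image of such a pullback under $r'$ is $\sH^M_{\CS''}(\CK_P)$. Here $\CS''\in\Sph_M$ is obtained from $\CS'$ by exchanging the two bundles. \qed

\begin{rem}\label{r:opposite}
The condition of Theorem~\ref{t:main} is local on $\CZ$. So we may restrict $\CK_P$ to $\Bun^\mu_M$, and we recover the existence of $\CT^\mu_!$. By \eqref{e:kernel}, the isomorphism $\CT^\mu_!\simeq\CT^{\mu,-}_*$ of \cite{DG3} amounts to
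$$(\Id\otimes\CT^{\mu,-}_*)(\Delta_!k_{\Bun_G})\simeq(\sfp\times\sfq)_!(k_{\Bun^\mu_P}).$$
This is hyperbolic localization for the single holonomic object $\Delta_!k_{\Bun_G}$.
\end{rem}

\appendix

\section{Proof of Proposition~\ref{p:finite}}\label{s:app}

\ssec{Recollections on Higgs bundles}

\sssec{}
Put $U=U_\theta$ and $\CN=\Nilp\cap T^*U$. Choose an effective divisor $D$ such that $L:=\omega_X(D)$ satisfies $H^1(X,\fg_E\otimes L)=0$ for all $E\in U$. For an algebraic group $H$, let $\Higgs_H$ be the stack of $H$-bundles with an $L$-valued Higgs field. The preimage $\CV\subset\Higgs_G$ of $U$ is a vector bundle over $U$. It is smooth and quasi-compact, and it contains $T^*U$ as a closed substack.

We must show that a coherent sheaf $\CG$ on $\CV$ supported on $\CN$ has finite-dimensional cohomology.

\sssec{}
Recall that a Higgs bundle for a reductive group $M$ is semistable if $\deg(\fm/\fq)_{E_Q}\ge0$ for every reduction $E_Q$ to a maximal parabolic that is preserved by the Higgs field. We use two known results.

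\smallskip

\noindent(H1) The stack $\Higgs_G$ has a Harder--Narasimhan stratification by locally closed substacks $\CS_\nu$, indexed by dominant $\nu\in\Lambda_\BQ$. Let $P$ be the standard parabolic whose Levi $M$ is the centralizer of $\nu$. Let $\CC_\nu\subset\Higgs_M$ be the open substack of semistable objects of slope $\nu$. Then $\CS_\nu$ is the preimage of $\CC_\nu$ under $q:\Higgs_P\to\Higgs_M$. See \cite{DP} for the canonical reduction and \cite[Theorem~1(b)]{HZ} for the stratification.

\smallskip

\noindent(H2) The stack of semistable $\omega_X$-valued Higgs $M$-bundles of a given degree has a good moduli space, which is proper over the Hitchin base. See \cite[Theorem~1(a)]{HZ} for existence, and \cite{Fa}, \cite[Sect.~6]{AHH} for properness.

\smallskip

Let $\CN_\nu\subset\CC_\nu$ be the closed substack where the Higgs field is $\omega_X$-valued and nilpotent. By (H2) it has a proper good moduli space. Direct image to a good moduli space is exact and preserves coherence \cite{Al}. So coherent sheaves on $\CN_\nu$ have finite-dimensional cohomology.

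\sssec{}
Only finitely many strata meet $\CV$. It therefore suffices to show that the local cohomology of $\CG$ along each non-empty $\CS_\nu\cap\CV$ is finite-dimensional. Fix such a $\nu$. The slope of a parabolic reduction is bounded above by the Harder--Narasimhan coweight of the bundle, so $\nu\le\theta$.

\ssec{The role of the depth of $\theta$}

\begin{lem}\label{l:deep}
If $(E_M,\phi)\in\CN_\nu$, then the $G$-bundle induced from $E_M$ lies in $U$.
\end{lem}

\begin{proof}
Write the Harder--Narasimhan coweight of $E_M$ as $\nu+\beta$, where $\beta$ is $M$-dominant and lies in the span of the coroots of $M$. We claim that $\langle\check\alpha_i,\beta\rangle\le c$ for every simple root of $M$.

Suppose not, and let $Q\subset M$ be the maximal parabolic attached to $i$. The canonical reduction of $E_M$ induces a reduction $E_Q$. In characteristic $0$, the bundle $(\fm/\fq)_{E_Q}$ is filtered by semistable bundles of slopes $\le-\langle\check\alpha_i,\beta\rangle<-c$. So its tensor product with $\omega_X$ has no non-zero sections, and $\phi$ preserves $E_Q$. Its degree is negative, which contradicts semistability.

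Let $\Pi$ be the convex hull of the Weyl group orbit $\sW\theta$. A dominant coweight is $\le\theta$ if and only if it lies in $\Pi$. The Harder--Narasimhan coweight of the induced $G$-bundle is the dominant conjugate of $\nu+\beta$. So we need to show that $\nu+\beta\in\Pi$.

Let $\theta'\in\sW\theta$, and let $\bar\theta'$ be its average over $\sW_M$. Without changing $\bar\theta'$, we may assume that $\theta'$ is $M$-dominant. Since $\theta$ is deep, $\langle\check\alpha_i,\theta'\rangle\ge c$ for the simple roots of $M$. So $\theta'-(\bar\theta'+\beta)$ is an $M$-dominant element of the span of the coroots of $M$. It is therefore a non-negative combination of simple coroots of $M$. As $\bar\theta'+\beta$ is $M$-dominant, it lies in the convex hull of $\sW_M\theta'$, hence in $\Pi$.

Finally, $\nu\in\Pi$ is fixed by $\sW_M$, so it is a convex combination of the points $\bar\theta'$. Thus $\nu+\beta\in\Pi$.
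\end{proof}

\sssec{}
Let $\CC\subset\CC_\nu$ be the open substack where the induced $G$-bundle lies in $U$, and put $\CS:=q^{-1}(\CC)$. A $P$-bundle degenerates to the bundle induced from its Levi quotient, and $U$ is open. So $\CS$ is an open substack of $\CS_\nu\cap\CV$. By Lemma~\ref{l:deep},
\begin{equation}\label{e:supports}
\CN\cap\CS_\nu\subset q^{-1}(\CN_\nu)\subset\CS.
\end{equation}
By excision, it suffices to treat the local cohomology of $\CG$ along $\CS$.

\ssec{Local cohomology along a stratum}

\sssec{}
At points of $\CS$ we have $H^1(X,\fp_{E_P}\otimes L)=0$, because $\fp_{E_P}$ is filtered by direct summands of $\fg_{E_M}$. So $\CS$ is open in a vector bundle over an open part of $\Bun_P$, and it is smooth. Let $\CB$ be its normal bundle in $\CV$.

The order of the pole defines an exhaustive filtration on the local cohomology. Up to a shift, its associated graded is
\begin{equation}\label{e:graded}
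\Gamma(\CS,\CG'\otimes\Sym\CB),\qquad\CG':=\CG|_\CS\otimes\det\CB,
\end{equation}
where the restriction is derived. The complex $\CG'$ is perfect, since $\CV$ is smooth. It suffices to show that \eqref{e:graded} is finite-dimensional.

\sssec{}
Choose a central cocharacter $\gamma:\BG_m\to M$ with positive weights on the Lie algebra $\fn$ of the unipotent radical $N\subset P$. It acts by automorphisms of all points of $\CC$. So quasi-coherent complexes on $\CC$ decompose by weights, and only the weight $0$ part has cohomology. By \eqref{e:supports}, the complex $q_*(\CG'\otimes\Sym\CB)$ is supported on $\CN_\nu$. In view of (H2), the next lemma finishes the proof of Proposition~\ref{p:finite}.

\begin{lem}
Every weight component of $q_*(\CG'\otimes\Sym\CB)$ is bounded with coherent cohomology.
\end{lem}

\begin{proof}
Let $T\to\CC$ be a chart, with $R=k[T]$. Fix $x\in X$, and choose $n$ such that $H^0(X,\fn_{E_M}(-nx))=0$ at all points of $T$. The stack $\CS\times_\CC T$ classifies $N_{E_M}$-torsors with a lift of the Higgs field. Adding a trivialization of the torsor over $nx$, we write it as $Y/J$. Here $J$ is the unipotent group scheme over $T$ of sections of $N_{E_M}$ over $nx$. The cocharacter $\gamma$ acts on both $Y$ and $J$.

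Filter $N$ by the weights of $\gamma$, with subquotients $\fn_i$, $i>0$. This exhibits $Y\to T$ as a tower of $\BG_m$-equivariant torsors under vector bundles with fibers
$$H^1(X,(\fn_i)_{E_M}(-nx))\quad\text{and}\quad H^0(X,(\fn_i)_{E_M}\otimes L).$$
Here we use that $H^1(X,(\fn_i)_{E_M}\otimes L)=0$. Hence $Y$ is affine, and $k[Y]$ is generated over $R$ by finitely many elements of negative weight.

At a split point of $\CS$, the fiber of $\CB$ embeds into the first hypercohomology group of $(\fg/\fp)_{E_M}\to(\fg/\fp)_{E_M}\otimes L$. So its weights are negative. By the graded Nakayama lemma, all weights of $\Gamma(Y,\CB)$ are negative. Therefore $R':=\Gamma(Y,\Sym\CB)$ is also generated over $R$ by finitely many elements of negative weight. Consequently, every weight component of a finitely generated graded $R'$-module is finitely generated over $R$.

The pullback to $T$ of $q_*(\CG'\otimes\Sym\CB)$ is computed by the Chevalley complex
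$$\Gamma(Y,\CG'\otimes\Sym\CB)\otimes_R{\textstyle\bigwedge^\bullet}\on{Lie}(J)^*.$$
The first factor is a bounded complex with finitely generated graded cohomology over $R'$. The second is a projective $R$-module of finite rank. The lemma follows.
\end{proof}

\begin{thebibliography}{AGKRRV2}

\bibitem[AGKRRV1]{AGKRRV1} D.~Arinkin, D.~Gaitsgory, D.~Kazhdan, S.~Raskin, N.~Rozenblyum and Y.~Varshavsky, \emph{The stack of local systems with restricted variation and geometric Langlands theory with nilpotent singular support}, arXiv:2010.01906.

\bibitem[AGKRRV2]{AGKRRV2} The same authors, \emph{Duality for automorphic sheaves with nilpotent singular support}, arXiv:2012.07665.

\bibitem[AHH]{AHH} J.~Alper, D.~Halpern-Leistner and J.~Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. 234 (2023).

\bibitem[Al]{Al} J.~Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier 63 (2013).

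\bibitem[BD]{BD} A.~Beilinson and V.~Drinfeld, \emph{Quantization of Hitchin's integrable system and Hecke eigensheaves}, preprint.

\bibitem[BG]{BG} A.~Braverman and D.~Gaitsgory, \emph{Geometric Eisenstein series}, Invent. Math. 150 (2002).

\bibitem[Br]{Br} T.~Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups 8 (2003).

\bibitem[Ch]{Ch} L.~Chen, \emph{Deligne--Lusztig duality on the moduli stack of bundles}, arXiv:2008.09348.

\bibitem[De]{De} P.~Descombes, \emph{Hyperbolic localization in Donaldson--Thomas theory}, arXiv:2506.22400.

\bibitem[DG1]{DG1} V.~Drinfeld and D.~Gaitsgory, \emph{On some finiteness questions for algebraic stacks}, Geom. Funct. Anal. 23 (2013).

\bibitem[DG2]{DG2} V.~Drinfeld and D.~Gaitsgory, \emph{Compact generation of the category of D-modules on the stack of $G$-bundles on a curve}, arXiv:1112.2402.

\bibitem[DG3]{DG3} V.~Drinfeld and D.~Gaitsgory, \emph{Geometric constant term functor(s)}, arXiv:1311.2071.

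\bibitem[DP]{DP} A.~Dey and R.~Parthasarathi, \emph{On Harder--Narasimhan reductions for Higgs principal bundles}, Proc. Indian Acad. Sci. Math. Sci. 115 (2005).

\bibitem[Fa]{Fa} G.~Faltings, \emph{Stable $G$-bundles and projective connections}, J. Algebraic Geom. 2 (1993).

\bibitem[Ga1]{Ga1} D.~Gaitsgory, \emph{Functors given by kernels, adjunctions and duality}, arXiv:1303.2763.

\bibitem[Ga2]{Ga2} D.~Gaitsgory, \emph{A ``strange'' functional equation for Eisenstein series and miraculous duality on the moduli stack of bundles}, arXiv:1404.6780.

\bibitem[HHS]{HHS} L.~Hamann, D.~Hansen and P.~Scholze, \emph{Geometric Eisenstein series I: finiteness theorems}, arXiv:2409.07363.

\bibitem[HL]{HL} D.~Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. 28 (2015).

\bibitem[HZ]{HZ} A.~Fernandez Herrero and S.~Zhang, \emph{Meromorphic Hodge moduli spaces for reductive groups in arbitrary characteristic}, arXiv:2307.16755.

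\bibitem[KPS]{KPS} T.~Kinjo, H.~Park and P.~Safronov, \emph{Cohomological Hall algebras for 3-Calabi--Yau categories}, arXiv:2406.12838.

\bibitem[La]{La} G.~Laumon, \emph{Sur la cat\'egorie d\'eriv\'ee des $\cD$-modules filtr\'es}, Lecture Notes in Math. 1016 (1983).

\bibitem[Ly]{Ly} S.~Lysenko, \emph{Geometric theta-lifting for the dual pair $SO_{2m},Sp_{2n}$}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011).

\bibitem[NY]{NY} D.~Nadler and Z.~Yun, \emph{Spectral action in Betti geometric Langlands}, arXiv:1611.04078.

\bibitem[Te]{Te} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. 152 (2000).

\end{thebibliography}

\end{document}
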